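# The sample size needed to decide the dimension of the effective dimension reduction space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regressions in which a scalar response depends on a $p$-dimensional Gaussian predictor through $K$ unknown projections, and ask how many observations are needed to show that $K$ exceeds a given $K_0$. We answer this for every link function and every noise distribution. When the predictor covariance is known, the minimax sample size has exact order $p^{1-1/(2s)}$, where $s\in\{1,2,\ldots,\infty\}$ is the least size at which trees of inverse regression moments generate more than $K_0$ directions. The possible orders are thus $p^{1/2},p^{3/4},p^{5/6},\ldots$ and $p$. All of them occur, and sliced inverse regression covers only the first. For finite $s$, the optimal order is attained by a single fast test that is valid in finite samples and needs no knowledge of the link. The lower bound applies to all tests. It follows from a more general theorem: two Gaussian multiple-index models become distinguishable at sample size $p^{1-1/v}$, where $v$ is the size of the smallest tree on which their moments differ. When the covariance is unknown, the order is $p$ for every link.

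*AMS subject classifications.* Primary 62G10; secondary 62C20, 62H15.

*Key words and phrases.* Cavity method, dimension reduction, Hermite polynomials, minimax testing, multiple-index model, sliced inverse regression.

## 1. Introduction

In the model of Li (1991), a response depends on a predictor $X\in\mathbb R^p$ only through its projection on a subspace, the effective dimension reduction (EDR) space. Li proposed to find the dimension $K$ of this space by a sequence of $\chi^2$ tests built on sliced inverse regression (SIR). Many other procedures are available when $p$ is small relative to the sample size $n$; see Schott (1994), Cook and Li (2004), Zhu, Miao and Peng (2006) and Luo and Li (2016). Li and Hsing (2010) treated functional and high-dimensional predictors by testing on the leading principal component scores. They noted two remaining difficulties: power is lost as more scores are used, and SIR can miss part of the EDR space. Behind both lies a basic question. How large must $n$ be, relative to $p$, for *any* procedure to decide the dimension?

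Two neighboring problems are well understood. Without sparsity, estimating the EDR space takes at least order $p$ observations [Lin et al. (2021)]. For Gaussian predictors, the additional cost of estimating it in polynomial time is studied by Troiani et al. (2024), Damian, Lee and Bruna (2025) and Latourelle-Vigeant and Misiakiewicz (2026). Detecting that $K\ge1$, on the other hand, can take as few as $p^{1/2}$ observations [Verzelen and Villers (2010), Lin, Zhao and Liu (2018), Damian et al. (2024)].

Testing $K\le K_0$ with $K_0\ge1$ differs from both. The null hypothesis contains an unknown link and up to $K_0$ unknown directions, none of which can be estimated when $n=o(p)$. We know of no earlier determination of the optimal sample size in this case. De, Mossel and Neeman (2019) test the same hypothesis, but they may choose the values of $X$.

In this paper, we find the optimal sample size for every model with a Gaussian predictor. The answer depends on vectors built recursively from inverse regression moments and indexed by rooted trees. Trees with one vertex give the SIR space. If trees with at most $s$ vertices are the first to span more than $K_0$ dimensions, then order $p^{1-1/(2s)}$ observations are necessary and sufficient. For example, showing that the indicator of two orthogonal half-spaces is not a single-index model takes order $p^{3/4}$ observations if the two thresholds differ, and order $p$ if they are equal. The main work is a lower bound which shows that, below linear sample size, tree moments carry all the available information about the link.

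Several ingredients have precedents. The vectors indexed by paths are those of the iterative Hessian transformation of Cook and Li (2002), and polynomials indexed by trees arise in the study of message passing [Montanari and Wein (2022)]. Kong and Valiant (2018) obtained exponents of the form $1-1/k$ in a different problem, the estimation of explained variance in a linear model with unknown covariance. Lower bounds for testing between two models that both contain a signal were given by Rush et al. (2023) and Skeja et al. (2026), for graph and matrix models and for low-degree polynomial tests. Our proof, which covers all tests, uses the cavity method of spin glass theory [Talagrand (2011)], applied to posterior distributions as in Coja-Oghlan et al. (2018) and El Alaoui, Krzakala and Jordan (2020).

Section 2 sets up the model and the tree moments. Section 3 contains the results and the tests, and Section 4 computes the exponent in examples. The proofs are in the Appendix.

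## 2. Model assumptions and preliminaries

We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the Euclidean, operator, Frobenius and $L^q$ norms, and $\Pi_V$ for the orthogonal projection on a subspace $V$. A *frame* is a matrix with orthonormal columns.

### 2.1. Links and the EDR space

Unless stated otherwise, $X\sim N(0,I_p)$. This covers any Gaussian predictor with known mean and covariance. We observe $n$ independent copies of $(X,Y)$, where
$$
Y=f(\beta_1^{\mathrm T}X,\ldots,\beta_K^{\mathrm T}X,\varepsilon), \tag{2.1}
$$
$\varepsilon$ is independent of $X$, and $B=[\beta_1,\ldots,\beta_K]$ is an unknown frame. Put $Z=B^{\mathrm T}X$. We call the joint law $P$ of $(Z,Y)$ the *link*, and write $P_B$ for the law of $(X,Y)$. Every law on $\mathbb R^K\times\mathbb R$ with a standard normal first marginal is a link. No smoothness, moment or noise condition is imposed.

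Let $y_1,y_2,\ldots$ enumerate the rationals, and call the functions $\phi_l(y)=I(y\le y_l)$ *slices*. The real-analytic functions
$$
g_l(t)=e^{|t|^2/2}\,\mathbb E\{\phi_l(Y)e^{it^{\mathrm T}X}\},\qquad l\ge1, \tag{2.2}
$$
determine the law of $(X,Y)$. Since $X$ is standard normal, $Y$ is independent of $X$ given $\Pi_VX$ if and only if $g_l=g_l\circ\Pi_V$ for all $l$. Hence there is a smallest such $V$, namely the orthogonal complement of the directions along which every $g_l$ is constant. This is the EDR space.

Under $P_B$ we have $g_l(t)=g_l^P(B^{\mathrm T}t)$, where $g^P_l$ is defined by (2.2) with $Z$ in place of $X$. We say that $P$ is *reduced* if the EDR space of $(Z,Y)$ is all of $\mathbb R^K$. The EDR space of $P_B$ then has dimension $K$.

### 2.2. Tree moments

Let $\varphi$ be the standard normal density on $\mathbb R^K$. The Hermite tensors are the symmetric multilinear forms
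$$
\mathrm{He}_k(z)[x_1,\ldots,x_k]=(-1)^k\varphi(z)^{-1}\partial_{x_1}\cdots\partial_{x_k}\varphi(z).
$$
Thus $\mathrm{He}_1(z)=z$ and $\mathrm{He}_2(z)=zz^{\mathrm T}-I$. For every tensor $A$ of order $k$,
$$
\mathbb E\langle \mathrm{He}_k(Z),A\rangle^2\le k!\,\|A\|_F^2. \tag{2.3}
$$
For bounded measurable $\phi$, let $T_k(\phi)=\mathbb E\{\phi(Y)\mathrm{He}_k(Z)\}$.

By a *tree* we mean a finite tree in which each vertex carries a bounded measurable function. Its number of vertices is denoted by $|\tau|$. If $\tau$ is rooted, with function $\phi$ at the root and branches $\tau_1,\ldots,\tau_k$, define recursively
$$
u_\tau=T_{k+1}(\phi)[u_{\tau_1},\ldots,u_{\tau_k},\cdot\,]\in\mathbb R^K,\qquad
m_\tau=T_k(\phi)[u_{\tau_1},\ldots,u_{\tau_k}]\in\mathbb R. \tag{2.4}
$$
The *tree moment* $m_\tau$ is obtained by placing a tensor at each vertex and contracting along all edges, so it does not depend on the root. If deleting an edge splits $\tau$ into $\tau'$ and $\tau''$, rooted at the ends of that edge, then
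$$
m_\tau=u_{\tau'}^{\mathrm T}u_{\tau''}. \tag{2.5}
$$
Under $P_B$, using $X$ in place of $Z$ changes $u_\tau$ to $Bu_\tau$ and leaves $m_\tau$ unchanged.

### 2.3. The order of a dimension

Define $U_0=\{0\}$ and
$$
U_s=\operatorname{span}\{u_\tau:|\tau|\le s\},\qquad U_\infty=\bigcup_s U_s,\qquad s_k(P)=\inf\{s:\dim U_s\ge k\},
$$
with $\inf\emptyset=\infty$. As a function of the label at one vertex, $u_\tau$ is an integral against a finite vector measure on $\mathbb R$. Hence $U_s$ is already spanned by trees labeled with slices.

The space $U_1$ is spanned by the vectors $\mathbb E\{\phi(Y)Z\}$ and is the target of SIR. The space $U_\infty$ is what inverse regression reaches when the directions already found are repeatedly appended to the response. That idea appears in the filtrations of Troiani et al. (2024) and Damian, Lee and Bruna (2025). Those filtrations count rounds. Ours counts vertices, and this finer count determines the sample size.

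## 3. Deciding the dimension of the EDR space

Fix $\alpha,\alpha'>0$ with $\alpha+\alpha'<1$. Let $H_0$ consist of all laws of $(X,Y)$ with $X\sim N(0,I_p)$ whose EDR space has dimension at most $K_0$. For a reduced link $P$ with $K>K_0$, let $n^*(P,K_0,p)$ be the least $n$ for which some test has level $\alpha$ on $H_0$ and power at least $1-\alpha'$ at $P_B$ for every frame $B$. We interpret $1/\infty$ as $0$.

**Theorem 3.1.** *Let $P$ be a reduced link with $K>K_0\ge0$, and let $s=s_{K_0+1}(P)$. There are constants $0<c<C<\infty$ such that, for all $p\ge K$,*
$$
c\,p^{1-1/(2s)}\le n^*(P,K_0,p)\le C\,p^{1-1/(2s)} .
$$
*The constant $c$ depends only on $K,s,\alpha,\alpha'$, and $C$ only on $P,K_0,\alpha,\alpha'$.*

The lower bound allows the test to know $P$. The upper bound is attained by the tests of Sections 3.1 and 3.2, which do not use $P$.

### 3.1. Tests based on trees

Fix positive integers $s$ and $H$ with $2s\le n$. Consider the rooted trees with at most $s$ vertices and labels among $\phi_1,\ldots,\phi_H$, and let $J$ be their number. Form $2s$ disjoint blocks of $b=\lfloor n/(2s)\rfloor$ observations. For each tree, give its vertices distinct blocks from among the first $s$. Then compute, from the leaves up,
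$$
\widehat u_\tau=\frac1b\sum_{i\in\text{block of the root}}\phi(Y_i)\,\mathrm{He}_{k+1}(X_i)[\widehat u_{\tau_1},\ldots,\widehat u_{\tau_k},\cdot\,]\in\mathbb R^p . \tag{3.1}
$$
Compute $\widehat u_\tau'$ in the same way from the other $s$ blocks. Let $\mathcal T_{K_0}$ be the $(K_0+1)$th largest singular value of the $J\times J$ matrix $\widehat\Gamma=(\widehat u_\tau^{\mathrm T}\widehat u'_{\tau'})$, or $0$ if $J\le K_0$. With $c_s=2^{s-1}s!$, the $(s,H)$ test at level $\alpha$ rejects when
$$
\mathcal T_{K_0}>Jc_s\left\{\frac{2(1+p/b)^{2s-1}}{\alpha b}\right\}^{1/2}. \tag{3.2}
$$

For $s=1$ this is a split-sample version of SIR. Each summand in (3.1) is a linear combination of $X_i$ and the $\widehat u_{\tau_j}$, with coefficients determined by inner products. So for fixed $s$ and $H$ the test takes $O(np)$ operations.

To remove the choice of $s$ and $H$, take any integers $L_n\le n/2$ tending to infinity, however slowly. The *tree test* rejects if, for some $s,H\le L_n$, the $(s,H)$ test at level $2^{-s-H}\alpha$ rejects.

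**Theorem 3.2.** *The tree test has level $\alpha$ on $H_0$ for all $n$ and $p$. If $s=s_{K_0+1}(P)<\infty$, its power at every $P_B$ is at least $1-\alpha'$ when $n\ge Cp^{1-1/(2s)}$. Here $C$ depends only on $P,K_0,\alpha,\alpha'$ and the sequence $L_n$.*

### 3.2. A test for linear sample sizes

The next test covers $s=\infty$. It also allows $X\sim N(\mu,\Sigma)$ with $\mu$ and the nonsingular matrix $\Sigma$ unknown. Like the method of Zhu and Zeng (2006), it uses Fourier transforms.

For $n>p$, let $\widehat X_i=\widehat\Sigma^{-1/2}(X_i-\bar X)$, where $\widehat\Sigma$ is the sample covariance with divisor $n$. Let $\widehat g_l$ be the empirical version of (2.2) computed from the $(\widehat X_i,Y_i)$. Put
$$
\|g\|_*=\sum_{l\ge1}2^{-l}\sup_{|t|\le1}|g_l(t)|,\qquad
\mathcal U_{K_0}=\inf_{\dim V\le K_0}\|\widehat g-\widehat g\circ\Pi_V\|_* .
$$
In this subsection, $H_0$ allows any $\mu$ and $\Sigma$. The *alternatives with link $P$* are the laws for which $(\Sigma^{-1/2}(X-\mu),Y)$ has law $P_B$ for some $B$.

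**Theorem 3.3.** *Let $P$ be a reduced link with $K>K_0$. There is an absolute constant $C_0$ for which the following hold.*

(i) *The test that rejects when $\mathcal U_{K_0}>2C_0\alpha^{-1}(p/n)^{1/2}$ has level $\alpha$ for all $n>p$.*

(ii) *Its power at every alternative with link $P$ is at least $1-\alpha'$ when $n\ge Cp$, where $C$ depends only on $P,\alpha,\alpha'$.*

(iii) *If $n\le p-K$, the minimum power of any level $\alpha$ test over the alternatives with link $P$ is at most $\alpha$.*

Part (iii) is the analogue of a result of Kong and Valiant (2018) for the linear model. It shows that sublinear sample sizes require information about the covariance.

### 3.3. Distinguishing two links

Let $P$ and $Q$ be links, not necessarily reduced. By appending irrelevant coordinates to $Z$, we may assume that they have the same $K$. Let $\bar P^n$ be the law of the sample when $B$ is uniformly distributed over frames and the observations are then drawn from $P_B$. Define
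$$
v(P,Q)=\inf\{|\tau|:m_\tau(P)\ne m_\tau(Q)\}.
$$

**Theorem 3.4.** (i) *Let $v\in\{2,3,\ldots,\infty\}$ and suppose that $v(P,Q)\ge v$. Then, for all $n\ge1$ and $p\ge K$,*
$$
d_{\mathrm{TV}}(\bar P^n,\bar Q^n)^2\le C\,\frac{n}{p^{1-1/v}},
$$
*where $C$ depends only on $K$ and $v$.*

(ii) *Let $v=v(P,Q)$ and $p\ge2K$. If $v=\infty$, assume that $P_B\ne Q_{B'}$ for all frames $B,B'$. When $n\ge Cp^{1-1/v}$, some test between $\{P_B\}$ and $\{Q_B\}$ has both error probabilities at most $\alpha$. Here $C$ depends only on $P,Q,\alpha$.*

Thus every pair of distinct Gaussian multiple-index models has a threshold of the form $p^{1-1/v}$. In particular, a functional of the link can be estimated consistently from $o(p^{1-1/v})$ observations only if it is determined by the tree moments with fewer than $v$ vertices. The case $v=\infty$ follows from a second moment calculation like that of Damian et al. (2024). For finite $v\ge3$, both mixtures may be far from any law without signal, and a different argument is needed.

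### 3.4. Discussion

(a) *Estimating $K$.* Let $\widehat K$ be the first $K_0$ that is not rejected. Use the tree test if $s_K<\infty$, and the test of Section 3.2 in general. Then $\mathbb P(\widehat K>K)\le\alpha$ under every model. Rejection at $K_0$ implies rejection at all smaller values, so $\mathbb P(\widehat K<K)\le\alpha'$ once $n\ge Cp^{1-1/(2s_K)}$. By Theorem 3.1, no estimator with the first property achieves the second at a smaller order.

(b) *Dimension before directions.* For uniform $B$ and $n\le p/2$, any estimated unit vector $\widehat\beta$ satisfies $\mathbb E|B^{\mathrm T}\widehat\beta|^2\le K(n+2)/p$, by (A.3) below. When $s_K<\infty$, the dimension can therefore be decided while every estimate is still asymptotically orthogonal to the EDR space.

(c) *Functional data.* Let $X$ be a Gaussian element of a separable Hilbert space, and let $Y$ depend on $K$ standardized projections $Z$ through a reduced link. Let $\eta_{(m)}$ be a standardized vector of $m$ fixed linear functionals of $X$, and let $B_{(m)}=\operatorname{Cov}(\eta_{(m)},Z)$. Conditioning on $Z$ shows that the functions (2.2) for $(\eta_{(m)},Y)$ are $g_l^P(B_{(m)}^{\mathrm T}t)$. This regression has dimension at most $K$, with equality once $B_{(m)}$ has rank $K$.

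If the mean and covariance operator are known, the tree test on the first $m$ principal component scores is therefore valid for every $m$, even $m>n$. Suppose the EDR space is an unknown subspace of the span of those components. Then Theorem 3.1 applies with $p=m$, so $n$ curves suffice to search order $n^{2s/(2s-1)}$ components, and no more.

If the covariance operator is unknown but injective, the test of Section 3.2 may be applied to the first $m$ coefficients in a fixed basis. It is valid for all $n>m$, and any given alternative is detected consistently once $m$ is large enough.

(d) *Limitations.* The predictor is Gaussian and $K$ is fixed. The results give orders, not sharp constants, and the critical values are conservative. The statistic $\mathcal U_{K_0}$ involves a search over subspaces. The low-degree bounds of Damian, Lee and Bruna (2025) suggest that for some links with $s=\infty$ no fast test attains the order $p$.

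## 4. Examples

In Examples 1–3 we test $K\le1$, so the relevant order is $s_2$. For a binary response it is enough to use the label $\phi(y)=y$, because $T_k(1)=0$ for $k\ge1$.

**Example 1: The two extremes.** Let $\varepsilon$ be centered normal. For $Y=Z_1(2Z_2+1)+\varepsilon$, which has the form of Model 2 of Li and Hsing (2010), we have $\mathbb E(YZ)=(1,0)^{\mathrm T}$ and $\mathbb E(Y^2Z)=(0,4)^{\mathrm T}$. Truncating $Y$ shows that $s_2=1$, so $n^*\asymp p^{1/2}$. For $Y=Z_1+Z_2^2+\varepsilon$, the link is invariant under $Z_2\mapsto-Z_2$, and hence so is every $u_\tau$. Thus $s_2=\infty$ and $n^*\asymp p$.

**Example 2: Two half-spaces.** Let $Y=I(Z_1>a,\,Z_2>b)$, $\pi=\mathbb P(Y=1)$ and $\lambda(x)=\varphi(x)/\{1-\Phi(x)\}$. Then
$$
T_1=\pi\begin{pmatrix}\lambda(a)\\ \lambda(b)\end{pmatrix},\qquad
T_2=\pi\begin{pmatrix}a\lambda(a)&\lambda(a)\lambda(b)\\ \lambda(a)\lambda(b)&b\lambda(b)\end{pmatrix}.
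$$
The space $U_1$ is spanned by $T_1$, and $U_2$ by $T_1$ and $T_2T_1$. Using $\lambda'(x)=\lambda(x)\{\lambda(x)-x\}$, we find
$$
\det[T_1,\,T_2T_1]=\pi^3\lambda(a)\lambda(b)\{\lambda'(a)-\lambda'(b)\}.
$$
The function $\lambda$ is strictly convex [Sampford (1953)]. So if $a\ne b$, then $s_2=2$ and $n^*\asymp p^{3/4}$. If $a=b$, symmetry puts every $u_\tau$ on the diagonal, and $n^*\asymp p$.

**Example 3: Every exponent occurs.** Given $s\ge2$, choose $\psi$ with $|\psi|\le1$ whose first nonzero Hermite coefficient has degree $s-1$. Let $Y$ be binary with
$$
\mathbb P(Y=1\mid Z)=\tfrac12+\tfrac14\{\operatorname{sgn}Z_1+\psi(Z_1)\operatorname{sgn}Z_2\}.
$$
Then $T_1$ is a nonzero multiple of $e_1$, and $T_{k+1}[e_1,\ldots,e_1,e_2]$ is a nonzero constant times the $k$th Hermite coefficient of $\psi$. By induction, $u_\tau$ is a multiple of $e_1$ whenever $|\tau|<s$. The star with $s-1$ leaves gives a vector that is not. Hence $s_2=s$.

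**Example 4: Binary responses in general.** There are $1,2,4$ and $8$ unlabeled rooted trees with at most $1,2,3$ and $4$ vertices. These numbers bound $\dim U_s$ for any binary response. Whatever the link, rejecting $K\le1$ therefore takes at least order $p^{3/4}$ observations. Rejecting $K\le2$ takes at least order $p^{5/6}$, and rejecting $K\le4$ takes at least order $p^{7/8}$.

## Appendix: Proofs

### A.1. Proof of Theorem 3.2

In this subsection $u_\tau$ and $T_k$ are computed from $(X,Y)$, all labels are bounded by $1$, and $\kappa=1+p/b$.

**Lemma 1.** *If $t=|\tau|$, then $\mathbb E\widehat u_\tau=u_\tau$ and*
$$
|u_\tau|^2\le c_t,\qquad \operatorname{Cov}(\widehat u_\tau)\preceq c_t\kappa^{t-1}b^{-1}I,\qquad \mathbb E|\widehat u_\tau|^2\le c_t\kappa^t .
$$
*If $\widehat u'_{\tau'}$ is computed from other blocks and $t'=|\tau'|$, then*
$$
\operatorname{Var}(\widehat u_\tau^{\mathrm T}\widehat u'_{\tau'})\le2c_tc_{t'}\kappa^{t+t'-1}/b. \tag{A.1}
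$$

*Proof.* We use induction on $t$. Let the $k\ge0$ branches have sizes $t_j$. The $\widehat u_{\tau_j}$ are independent of each other and of the root block, so unbiasedness follows from multilinearity.

Put $T=T_{k+1}(\phi)$ and $D=(k+1)!\prod_jc_{t_j}$. By (2.3), $\|T\|_F^2\le(k+1)!$, so $|u_\tau|^2\le D$.

Let $e$ be a unit vector. By (2.3), the conditional variance of $e^{\mathrm T}\widehat u_\tau$ given the branches has expectation at most
$$
b^{-1}(k+1)!\prod_j\mathbb E|\widehat u_{\tau_j}|^2\le D\kappa^{t-1}/b .
$$
The conditional mean is $T[\widehat u_{\tau_1},\ldots,\widehat u_{\tau_k},e]$. Write each argument as its mean plus its error. This gives a constant and $2^k-1$ uncorrelated terms. The term with errors in the positions $j\in\mathcal I$ has variance at most
$$
\|T\|_F^2\prod_{j\in \mathcal I}\frac{c_{t_j}\kappa^{t_j-1}}{b}\prod_{j\notin \mathcal I}c_{t_j}\le D\kappa^{t-1}/b .
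$$
The total variance is at most $2^kD\kappa^{t-1}/b$. Repeated use of $x!\,y!\le(x+y-1)!$ gives $2^kD\le c_t$. This proves the first two bounds, and the third follows by taking a trace.

Finally, independent vectors with means $u,u'$ and covariances $M,M'$ have an inner product with variance $\operatorname{tr}(MM')+u^{\mathrm T}M'u+u'^{\mathrm T}Mu'$. This gives (A.1). ∎

*Proof of Theorem 3.2.* Let $\Gamma=(u_\tau^{\mathrm T}u_{\tau'})$. By (A.1),
$$
\mathbb E\|\widehat\Gamma-\Gamma\|_F^2\le2J^2c_s^2\kappa^{2s-1}/b,
$$
and $\mathcal T_{K_0}$ differs from the $(K_0+1)$th eigenvalue of $\Gamma$ by at most $\|\widehat\Gamma-\Gamma\|_F$. Under $H_0$ all the $u_\tau$ lie in the EDR space, so that eigenvalue is $0$. Chebyshev's inequality gives the level of (3.2), and a union bound gives the level of the tree test.

Under $P_B$, the matrix $\Gamma$ depends only on $P$. For $s=s_{K_0+1}(P)$ and some finite $H$, its $(K_0+1)$th eigenvalue is positive. Also,
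$$
\kappa^{2s-1}/b\le2^{2s-1}(b^{-1}+p^{2s-1}b^{-2s}),
$$
which is as small as we wish when $n\ge Cp^{1-1/(2s)}$ with $C$ large. For such $C$ we also have $L_n\ge\max(s,H)$. Chebyshev's inequality now gives the power. ∎

### A.2. Proof of Theorem 3.3

An invertible affine change of $X$ multiplies all the $\widehat X_i$ by one orthogonal matrix, which leaves $\mathcal U_{K_0}$ unchanged. So in (i) and (ii) we may take $\mu=0$ and $\Sigma=I$. We first show that
$$
\mathbb E\|\widehat g-g\|_*\le C_0(p/n)^{1/2}. \tag{A.2}
$$

Apply symmetrization and the contraction principle [Ledoux and Talagrand (1991), Theorem 4.12] to the real and imaginary parts of $\phi_l(Y_i)(e^{it^{\mathrm T}X_i}-1)$. Since $\mathbb E|n^{-1}\sum_i X_i|\le(p/n)^{1/2}$, this gives (A.2) with $X_i$ in place of $\widehat X_i$. For $|t|\le1$, the effect of the replacement is at most
$$
e^{1/2}\Big\{n^{-1}\sum_i\big(t^{\mathrm T}(\widehat X_i-X_i)\big)^2\Big\}^{1/2}\le e^{1/2}\big(\|I-\widehat\Sigma^{1/2}\|+|\bar X|\big).
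$$
Now $\|I-\widehat\Sigma^{1/2}\|\le\|I-\widehat\Sigma\|$, and $\mathbb E\|I-\widehat\Sigma\|\le C(p/n)^{1/2}$ for $n>p$ [Vershynin (2018), Theorem 4.7.1]. This proves (A.2).

(i) Under $H_0$, taking $V$ to be the EDR space gives $\mathcal U_{K_0}\le2\|\widehat g-g\|_*$. Apply Markov's inequality.

(ii) Let $\dim V\le K_0<K$. There is a unit vector $e\in\mathbb R^K$ with $Be\perp V$. The vectors $Bt$ and $B(I-ee^{\mathrm T})t$ then have the same projection on $V$, so
$$
2\|g-g\circ\Pi_V\|_*\ge\|g^P-g^P\circ(I-ee^{\mathrm T})\|_* .
$$
The right side is continuous in $e$. It is positive because $P$ is reduced and the $g_l^P$ are analytic. Let $2\delta>0$ be its minimum over the unit sphere. Then $\mathcal U_{K_0}\ge\delta-2\|\widehat g-g\|_*$, and (A.2) gives the claim.

(iii) Let $B$ be uniform and put $X_i=(I-BB^{\mathrm T})\xi_i+\epsilon BZ_i$, where the $\xi_i$ are independent standard normal vectors. If $(Z_i,Y_i)\sim P$, this is a mixture of alternatives with link $P$. If $Z_i$ and $Y_i$ are independent with the same marginals, it is a mixture of laws in $H_0$.

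In both cases, rotation invariance shows that the responses and the Gram matrix of the $X_i$ are sufficient. The Gram matrix is $W+\epsilon^2(Z_i^{\mathrm T}Z_j)_{i,j}$, where $W$ is an $n\times n$ Wishart matrix with $p-K$ degrees of freedom, independent of the $(Z_i,Y_i)$. Since $n\le p-K$, $W$ has a Lebesgue density. Translation is continuous in $L^1$, so the total variation distance between the two mixtures tends to $0$ with $\epsilon$. ∎

### A.3. Proof of Theorem 3.4

Part (i) for finite $v$ is proved in four steps. Lemma 3 converts the agreement of tree moments into weights for the index coordinates. Lemma 4 expands the effect of one or two observations on the posterior. Lemma 5 uses this expansion to show that the posterior overlap in a coordinate of weight $w$ is at most of order $p^{-w/v}$. These bounds then control the Fisher information along the segment from $Q$ to $P$.

For a multi-index $\nu$, let $h_\nu$ be the orthonormal Hermite polynomial, and put $\zeta_\nu(y)=\mathbb E\{h_\nu(Z)\mid Y=y\}$. By Jensen's inequality, $\|\zeta_\nu(Y)\|_q\le\|h_\nu(Z)\|_q$ for every link. We use three standard facts [Janson (1997), Chapters 3–5].

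(G1) Let $G,G'$ be jointly normal standard vectors whose cross-covariance has norm $\rho$. Let $F,F'$ be linear combinations of Hermite polynomials of exact degrees $k,k'$. Then $\mathbb EF(G)F'(G')=0$ if $k\ne k'$, and $|\mathbb EF(G)F'(G')|\le\rho^k\|F\|_2\|F'\|_2$ if $k=k'$.

(G2) A polynomial of degree at most $k$ in jointly normal variables satisfies $\|F\|_q\le C_{k,q}\|F\|_2$.

(G3) For a frame $B$ and a polynomial $\Psi$, we have $\mathbb E\{h_\nu(B^{\mathrm T}X)\Psi(X)\}=(\nu!)^{-1/2}\,\mathbb E\{\partial_{\beta_1}^{\nu_1}\cdots\partial_{\beta_K}^{\nu_K}\Psi(X)\}$.

If $N_k$ is the number of multi-indices of degree $k$ in $r$ variables, then $N_{k+j}\le N_kN_j$. Hence, for $0\le\rho<1$,
$$
\sum_{k\ge j}N_k\rho^k\le N_j\rho^j(1-\rho)^{-r}. \tag{G4}
$$

**Lemma 2.** *Let $O$ be a uniform $N\times K$ frame with $N\ge4K$. Let $\Pi$ be an independent projection of rank $m\le N/2$, and put $S=O^{\mathrm T}\Pi O$. For positive integers $q$,*
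$$
\|\operatorname{tr}S\|_q\le3Kqm/N,\qquad \mathbb E\det(I-S)^{-q}\le e^{8Kqm/N}\quad\text{if }q\le N/16 .
$$

*Proof.* We may assume $m\ge1$. Each diagonal entry of $S$ is $\mathrm{Beta}(m/2,(N-m)/2)$, which gives the first bound. The determinant is a product of $K$ independent $\mathrm{Beta}(a_j,m/2)$ variables, where $a_j=(N-m-j+1)/2\ge N/8$ [Anderson (2003), Section 8.4]. The moment of order $-q$ of such a variable is $\prod_{i=1}^q\{1+m/(2a_j-2i)\}\le e^{8qm/N}$. ∎

If $\widetilde O$ is an independent copy of $O$, we may take $\Pi=\widetilde O\widetilde O^{\mathrm T}$. Thus $\|O^{\mathrm T}\widetilde O\|$ has $L^q$ norm $O(N^{-1/2})$. Also $(1-\|O^{\mathrm T}\widetilde O\|)^{-1}\le2\det(I-S)^{-1}$ has bounded moments of each fixed order for large $N$.

Until the case $v=\infty$ is taken up, fix a finite $v\ge2$ and put $\theta=p^{-1/v}$. Note that $p^{-1/2}=\theta^{v/2}\le\theta$. Constants may depend on $K$, $v$ and the orders of the moments and expansions in use, but not on the links, the sample size or $p$. We may assume that $p$ is large in terms of these quantities, since the final bounds are otherwise trivial. In particular, $\theta\le1/2$.

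**Lemma 3.** *Suppose that $v(P,Q)\ge v$. Then $Y$ has the same law under $P$ and $Q$. After orthogonal changes of the coordinates of $Z$ in $P$ and in $Q$, there are weights $w_1,\ldots,w_K\in[1,v/2]$ with the following properties, where $w(\nu)=\sum_j\nu_jw_j$.*

(W1) *For either link, $\zeta_{\nu+e_j}=0$ a.s. unless $w(\nu)\ge w_j-1$.*

(W2) *$\zeta^P_\nu=\zeta^Q_\nu$ a.s. unless $w(\nu)\ge v-1$.*

*Proof.* Trees with one vertex give the first claim. Let $r$ be the largest integer below $v/2$. By (2.5), the vectors $u_\tau$ with $|\tau|\le r$ have the same inner products under $P$ and $Q$. After an orthogonal change of coordinates, they are therefore equal.

Choose the basis $e_1,\ldots,e_K$ so that each $U_s$ with $s\le r$ is spanned by an initial segment. Put $w_j=\min\{s:e_j\in U_s\}$ if $e_j\in U_r$, and $w_j=v/2$ otherwise. Let $e^\nu$ be the list in which each $e_l$ occurs $\nu_l$ times. Then
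$$
T_{|\nu|}(\phi)[e^\nu]=(\nu!)^{1/2}\,\mathbb E\{\phi(Y)\zeta_\nu(Y)\}.
$$

Suppose that $s:=w(\nu)+1<w_j$. Every $e_l$ in the list $e^\nu$ then has $w_l<v/2$, so it is a linear combination of vectors $u_\tau$ with $|\tau|\le w_l$. Hence $s$ is an integer at most $r$, and $T_{|\nu|+1}(\phi)[e^\nu,\cdot\,]\in U_s$ by (2.4). Since $e_j\perp U_s$ and $\phi$ is arbitrary, $\zeta_{\nu+e_j}=0$. This proves (W1).

Now suppose that $\zeta_\nu^P\ne\zeta_\nu^Q$. If $e^\nu$ contains an $e_j$ of weight $v/2$, apply (W1) to a link for which $\zeta_\nu\ne0$. This gives $w(\nu)\ge v/2+(v/2-1)$. Otherwise, $T_{|\nu|}(\phi)[e^\nu]$ is the same linear combination, for both links, of tree moments with at most $w(\nu)+1$ vertices. Hence $w(\nu)+1\ge v$. ∎

These changes of coordinates do not alter $\bar P^n$ or $\bar Q^n$.

*Posterior draws.* Fix a link and let $B$ be uniform. Let $\mathcal D_m$ denote the first $m\le p\theta$ observations, and let $\Pi_m$ be the projection on the span of $X_1,\ldots,X_m$. Given $\mathcal D_m$, let $B^1,B^2,\ldots$ be independent draws from the posterior of $B$, with columns $\beta_k^a$. Each pair $(\mathcal D_m,B^a)$ has the law of $(\mathcal D_m,B)$. Put
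$$
A^a=\Pi_mB^a,\qquad R^{ab}=(B^a)^{\mathrm T}B^b,\qquad S^{ab}=(A^a)^{\mathrm T}A^b .
$$
The responses depend on $B$ only through $\Pi_mB$. Therefore
$$
B^a=A^a+O^a(I-S^{aa})^{1/2}, \tag{A.3}
$$
where, given $\mathcal D_m$ and all the $A^a$, the $O^a$ are independent uniform frames in the null space of $\Pi_m$. By Lemma 2,
$$
\|R^{12}_{jk}-S^{12}_{jk}\|_q\le Cp^{-1/2}. \tag{A.4}
$$

Now add $d\in\{1,2\}$ observations $(X^*_i,Y^*_i)$, with $m+d\le p\theta$. Let $X^*$ be the $d\times p$ matrix of new predictors, and keep the notation $A^a=\Pi_mB^a$. We introduce two laws for the data, the draws $B^a$, and vectors $z^a=(z^a_1,\ldots,z^a_d)\in\mathbb R^{dK}$.

- Under $\mathbb E$, the data follow the model, the $B^a$ are posterior draws given all $m+d$ observations, and $z^a=X^*B^a$.
- Under $\mathbb E_0$, the $B^a$ are posterior draws given $\mathcal D_m$ only. The $X_i^*$ and $Y_i^*$ have their usual marginals, but are independent of each other and of $(\mathcal D_m,B^1,B^2,\ldots)$. Given all of these, the $z_i^a$ are independent, each having the conditional law of $Z$ given $Y=Y_i^*$.

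**Lemma 4.** *Let $F$ be a function of $(\mathcal D_m,X^*,Y^*,A^1,z^1,A^2,z^2)$ with $\|F\|_q\le C_qp^4$ for every $q$, under both laws. For each $L$ there is an $M=M(L,v)$ such that*
$$
|\mathbb EF|\le C\max_{|\nu^1|,\ldots,|\nu^{M+2}|\le M}\bigg|\mathbb E_0\bigg\{F\prod_{a=1}^{M+2}h_{\nu^a}(X^*B^a)\,h_{\nu^a}(z^a)\bigg\}\bigg|+Cp^{-L}. \tag{A.5}
$$

*Proof.* It suffices to treat $|F|\le1$, with error term $C\theta^{(M+1)/2}$. Indeed, we can apply that case to $p^{-5}FI(|F|\le p^5)$, with $M+1\ge2v(L+5)$. The discarded part of $F$ has $L^2$ norm $O(p^{-L})$ under both laws, and the product in (A.5) has bounded $L^2$ norm.

Let $\mathcal F$ be the $\sigma$-field generated by $X_1,\ldots,X_m$ and $\Pi_mB$. Put $\lambda_\nu=\mathbb E\{h_\nu(X^*B)\mid\mathcal F,X^*\}$. Let $\widetilde B$ be a conditionally independent copy of $B$ given $\mathcal F$, and put $\rho=\|B^{\mathrm T}\widetilde B\|$. By (G1),
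$$
\mathbb E(\lambda_\nu^2\mid\mathcal F)=\mathbb E\{h_\nu(X^*B)h_\nu(X^*\widetilde B)\mid\mathcal F\}\le\mathbb E(\rho^{|\nu|}\mid\mathcal F). \tag{A.6}
$$

With $S=B^{\mathrm T}\Pi_mB$, (A.3) gives
$$
B^{\mathrm T}\widetilde B=S+(I-S)^{1/2}O^{\mathrm T}\widetilde O(I-S)^{1/2}.
$$
Put $\omega=\|O^{\mathrm T}\widetilde O\|$. Then $\rho\le\|S\|+\omega$. For unit vectors $x,y$, with $a=x^{\mathrm T}Sx$ and $b=y^{\mathrm T}Sy$,
$$
x^{\mathrm T}B^{\mathrm T}\widetilde By\le\sqrt{ab}+\omega\sqrt{(1-a)(1-b)}\le1-(1-\omega)\sqrt{(1-a)(1-b)} .
$$
So $1-\rho\ge(1-\omega)\det(I-S)$. Lemma 2 now gives $\|\rho\|_q\le C\theta$ and $\|(1-\rho)^{-1}\|_q\le C$. By (A.6) and (G4),
$$
\mathbb E\sum_{|\nu|>M}\lambda_\nu^2\le C\,\mathbb E\{\rho^{M+1}(1-\rho)^{-dK}\}\le C\theta^{M+1}.
$$

In particular, $\Lambda(z)=\sum_\nu\lambda_\nu h_\nu(z)$ converges in $L^2$. It is the density, relative to the standard normal law, of $X^*B$ given $(\mathcal F,X^*)$, because the two measures have the same moments and entire Laplace transforms.

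Let $\Lambda^a$ denote $\Lambda(z^a)$ computed with $A^a$ in place of $\Pi_mB$, and let $\Lambda_M^a$ be its truncation to $|\nu|\le M$. Under $\mathbb E_0$, the pair $(X^*,z^a)$ is standard normal and independent of $(\mathcal D_m,A^a)$. Given the latter, $\Lambda_M^a-1$ is a polynomial of degree at most $2M$ in $(X^*,z^a)$. By (A.6) and (G2), under $\mathbb E_0$,
$$
\|\Lambda^a-\Lambda^a_M\|_2\le C\theta^{(M+1)/2},\qquad\|\Lambda^a_M-1\|_q\le C\theta^{1/2}. \tag{A.7}
$$

The law of $(\mathcal D_m,X^*,Y^*,A^1,z^1)$ under $\mathbb E$ has density $\Lambda^1$ relative to its law under $\mathbb E_0$. Write $[\,\cdot\,]$ for $\mathbb E_0(\,\cdot\mid\mathcal D_m,X^*,Y^*)$. By Bayes' formula,
$$
\mathbb EF=\mathbb E_0\Xi,\qquad \Xi=[F\Lambda^1\Lambda^2]/[\Lambda^1],
$$
with $0/0=0$. We compare $\Xi$ with
$$
\Xi_M=[F\Lambda_M^1\Lambda_M^2]\sum_{r=0}^M(1-[\Lambda_M^1])^r .
$$

Let $\epsilon=[|\Lambda^1-\Lambda_M^1|]$ and $\epsilon'=[|\Lambda_M^1-1|]$. On the event $\mathcal G=\{\epsilon\le1/4,\ \epsilon'\le1/4\}$, both $[\Lambda^1]$ and $[\Lambda_M^1]$ lie in $[1/2,3/2]$. By the conditional independence of the draws, the two numerators differ there by at most $3\epsilon$. Hence
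$$
|\Xi-\Xi_M|\le C\{\epsilon+(\epsilon')^{M+1}\}\qquad\text{on }\mathcal G .
$$
By (A.7) and Markov's inequality, $\mathbb P_0(\mathcal G^c)\le C\theta^{M+1}$. Since $|\Xi|\le[\Lambda^1]$, (A.7) also shows that $\Xi$ and $\Xi_M$ have bounded $L^2$ norms. Using the Cauchy–Schwarz inequality on $\mathcal G^c$, we obtain $\mathbb E_0|\Xi-\Xi_M|\le C\theta^{(M+1)/2}$.

Finally, conditional independence gives
$$
\mathbb E_0\Xi_M=\sum_{r=0}^M\mathbb E_0\bigg\{F\Lambda_M^1\Lambda_M^2\prod_{a=3}^{r+2}(1-\Lambda_M^a)\bigg\}.
$$
Each $\Lambda_M^a$ is the average over $O^a$ of $\sum_{|\nu|\le M}h_\nu(X^*B^a)h_\nu(z^a)$. The $O^a$ are conditionally independent and $F$ does not involve them. So we may substitute these sums for the $\Lambda_M^a$. Expanding the products gives (A.5). ∎

To bound the right side of (A.5), put
$$
\rho_l^a=\max_{b\ne a,\ b\le M+2}\ \max_k\,\big(|R^{ab}_{lk}|+|S^{ab}_{lk}|\big).
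$$
Let $x\sim N(0,I_p)$ be independent of the draws. Let $\Psi(x)$ be a polynomial, of bounded degree and with bounded coefficients, in the linear forms $x^{\mathrm T}\beta_k^b$ and $x^{\mathrm T}\Pi_m\beta_k^b$ with $b\ne a$. These forms have variance at most $1$, and their derivatives along $\beta_l^a$ are $R^{ab}_{lk}$ and $S^{ab}_{lk}$. By (G3), for $|\nu|\le M$,
$$
\big|\mathbb E_x\{h_\nu((B^a)^{\mathrm T}x)\Psi(x)\}\big|\le C\prod_l(\rho_l^a)^{\nu_l}. \tag{A.8}
$$

**Lemma 5.** *Suppose that the link satisfies (W1) with weights in $[1,v/2]$. Then, for all $q$, $j$, $k$ and $m\le p\theta$,*
$$
\|R^{12}_{jk}\|_q+\|S^{12}_{jk}\|_q\le C\theta^{w_j}.
$$

*Proof.* We show by induction on $\ell=0,1,\ldots$ that the bound holds, for all $q,j,k,m$, with exponent $\min(w_j,\ell)$. The case $\ell=0$ is trivial. Assume the claim for $\ell$. Fix $j$, $k$ and an even $q$, and put
$$
\delta=\theta^{\min(w_j,\ell+1)}\ge p^{-1/2},\qquad\mu=\max_{m\le p\theta}\|S^{12}_{jk}\|_q .
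$$
By (A.4), it suffices to prove that $\mu\le C\delta$.

Take $m+1\le p\theta$ observations and regard the last as new, so that $d=1$. Write its predictor as a column vector $X^*$. Put
$$
\xi=(\beta_j^1)^{\mathrm T}\Pi_{m+1}\beta_k^2,\qquad \xi_-=(\beta_j^1)^{\mathrm T}\Pi_m\beta_k^2,
$$
$$
\chi=|(I-\Pi_m)X^*|^2,\qquad y^a=z^a-(A^a)^{\mathrm T}X^* .
$$
Then $\xi=\xi_-+y^1_jy_k^2/\chi$ under $\mathbb E$. Moreover, $\Pi_{m+1}=\sum_iX_i\widetilde X_i^{\mathrm T}$, where $(\widetilde X_i)$ is the basis dual to $(X_i)$ in their span. Its last element is $(I-\Pi_m)X^*/\chi$. By the exchangeability of the observations,
$$
\mathbb E\xi^q=(m+1)\,\mathbb E(\xi^{q-1}z_j^1y_k^2/\chi).
$$

The vectors $z^a$ and $y^a$ have bounded moments under both laws, and $\chi$ has the $\chi^2_{p-m}$ distribution. In every $L^r$ we therefore have $\xi-\xi_-=O(p^{-1})$ and $\chi^{-1}-(p-m)^{-1}=O(p^{-3/2})$. Also $(m+1)/(p-m)\le2\theta$. With $F=\xi_-^{q-1}z_j^1y_k^2$, Hölder's inequality gives
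$$
\mathbb E\xi^q\le2\theta|\mathbb EF|+Cp^{-1/2}\mu^{q-1}+Cp^{-1}(\mu+p^{-1})^{q-2}. \tag{A.9}
$$

Apply Lemma 4 to $F$ with $L=q/2$. Consider one of the expectations in (A.5), and write $\nu=\nu^1$. Integrating out $z^1$ given $Y^*$ produces the factor
$$
(\nu_j+1)^{1/2}\zeta_{\nu+e_j}(Y^*)+\nu_j^{1/2}\zeta_{\nu-e_j}(Y^*).
$$
The second term is present only if $\nu_j\ge1$, in which case $w(\nu)\ge w_j$. So by (W1) the factor vanishes unless $w(\nu)\ge w_j-1$.

Split $y_k^2$ into its two terms. The remaining integrals over the $z^a$ and $Y^*$ are bounded. By (A.8), the integral over $X^*$ is at most $C\prod_l(\rho_l^1)^{\nu_l}$ in absolute value. By the induction hypothesis, the $L^q$ norm of this product is at most
$$
C\theta^{\sum_l\nu_l\min(w_l,\ell)}\le C\theta^{\min(w(\nu),\ell)}\le C\theta^{\min(w_j-1,\ell)}=C\delta/\theta .
$$
Under $\mathbb E_0$, $\xi_-$ is the overlap $S_{jk}^{12}$ for $m$ observations, so $\|\xi_-\|_q\le\mu$. Hölder's inequality gives $\theta|\mathbb EF|\le C\delta\mu^{q-1}+C\delta^q$.

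Insert this in (A.9) and maximize over the sample size, noting that the overlap is $0$ when there are no observations. We obtain
$$
\mu^q\le C\{\delta\mu^{q-1}+\delta^2(\mu+\delta)^{q-2}+\delta^q\},
$$
and hence $\mu\le C\delta$. ∎

*Proof of (i) for finite $v$.* Put $\eta=n/p^{1-1/v}=n\theta^{v-1}$. We may assume that $\eta\le1$, that is, $n\le p\theta$. Use the coordinates of Lemma 3, and let $P_t=(1-t)Q+tP$. This is a link with the same law of $Y$, and it satisfies (W1).

For $p^{-2}\le t\le1-p^{-2}$, the score $\sigma=d(P-Q)/dP_t$ is bounded by $p^2$. Under $P_t$,
$$
\mathbb E\{\sigma(Z,Y)h_\nu(Z)\mid Y\}=\zeta^P_\nu(Y)-\zeta^Q_\nu(Y). \tag{A.10}
$$
The data are generated from the pairs $(Z_i,Y_i)$, which are independent with law $P_t$, by a mechanism that does not involve $t$. For any event $E$, therefore,
$$
\Big|\frac{d}{dt}\bar P_t^n(E)\Big|=\Big|\mathbb E\Big\{I(E)\sum_i\sigma(Z_i,Y_i)\Big\}\Big|\le\mathcal I_t^{1/2},
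$$
where $\mathcal I_t=\mathbb E[\{\mathbb E(\sum_i\sigma(Z_i,Y_i)\mid\mathcal D_n)\}^2]$. Writing the square with two posterior draws and using exchangeability,
$$
\mathcal I_t=n\,\mathbb E\{\sigma(z_1^1,Y_1^*)\sigma(z_1^2,Y_1^*)\}+n(n-1)\,\mathbb E\{\sigma(z_1^1,Y_1^*)\sigma(z_2^2,Y_2^*)\}. \tag{A.11}
$$
Here $(m,d)=(n-1,1)$ in the first term and $(m,d)=(n-2,2)$ in the second. Apply Lemma 4 to both terms, with link $P_t$ and $L=3$.

In the first term, integrate out the $z^a$ in (A.5). By (A.10), this produces a product of functions of $Y_1^*$ whose moments are bounded uniformly in $t$. By (W2), the product vanishes unless $w(\nu^1)\ge v-1$. By (A.8) and Lemma 5, the integral over $X^*$ then has $L^2$ norm at most $C\theta^{w(\nu^1)}\le C\theta^{v-1}$.

In the second term, each Hermite polynomial factors over the two new observations. Under $\mathbb E_0$ these are independent given $\mathcal D_m$ and the draws $B^a$. The conditional expectation is thus a product of two factors. In the $i$th factor, draw $i$ carries the score, and the preceding argument with $a=i$ bounds its $L^2$ norm by $C\theta^{v-1}$. By the Cauchy–Schwarz inequality, the expectation is at most $C\theta^{2v-2}$.

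Since $n^2p^{-3}\le p^{-1}\le\eta$, we conclude that
$$
\mathcal I_t\le C(n\theta^{v-1}+n^2\theta^{2v-2}+n^2p^{-3})\le C\eta .
$$
The two omitted ranges of $t$ each contribute at most $np^{-2}\le\eta$ to the total variation distance. Hence $d_{\mathrm{TV}}(\bar P^n,\bar Q^n)\le C\eta^{1/2}$. ∎

*Proof of (i) for $v=\infty$.* As in Lemma 3, we may assume that $u_\tau(P)=u_\tau(Q)$ for all $\tau$. Put $U=U_\infty$, $Y'=(\Pi_UZ,Y)$ and $Z'=\Pi_{U^\perp}Z$.

The tensors $T_k(\phi)$ of the two links agree on $U$. By the completeness of the Hermite polynomials, $Y'$ has the same law under $P$ and $Q$. Also, $T_{k+1}(\phi)[x_1,\ldots,x_k,\cdot\,]\in U$ whenever all $x_j\in U$. By completeness again, $\mathbb E(Z'\mid Y')=0$ under each link.

By the triangle inequality, it suffices to compare each link with the one in which $Z'$ is independent of $Y'$. Revealing the restriction of $B$ to $U$ can only increase the distance. What remains is a test of independence between the response $Y'$ and a predictor of dimension $N=p-\dim U$. Its index $Z'$ has dimension $K'\le K$, and we may assume $K'\ge1$.

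Replace $Z'$ by $rZ'+(1-r^2)^{1/2}G$, where $r<1$ and $G$ is an independent standard normal vector. Let $\zeta_\nu$ now refer to $(Z',Y')$. Relative to the product of its marginals, the new link has the square-integrable density
$$
\Delta(z,y)=\sum_\nu r^{|\nu|}\zeta_\nu(y)h_\nu(z),
$$
in which the terms with $|\nu|=1$ vanish. For two frames $B,\widetilde B$ with $\rho=\|B^{\mathrm T}\widetilde B\|$, (G1) and (G4) show that, under independence,
$$
\begin{aligned}
\mathbb E\{\Delta(B^{\mathrm T}X,Y')\Delta(\widetilde B^{\mathrm T}X,Y')\}
&\le1+N_2\rho^2(1-\rho)^{-K'}\\
&\le(1-\rho^2)^{-k}\le\det(I-B^{\mathrm T}\widetilde B\widetilde B^{\mathrm T}B)^{-k}.
\end{aligned}
$$
Here $k$ is an integer depending only on $K$.

Raise this to the power $n$ and average over independent uniform frames. By Lemma 2, the $\chi^2$ divergence of the mixture from the law under independence is at most $e^{8K^2kn/N}-1$, provided that $kn\le N/16$. This gives $d_{\mathrm{TV}}^2\le Cn/p$, a bound that is trivial for larger $n$. Let $r\uparrow1$ and use the lower semicontinuity of total variation under weak convergence. ∎

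*Proof of (ii).* If $v=1$, use the sample mean of a bounded function of $Y$.

If $2\le v<\infty$, take a tree with $v$ vertices on which the moments differ, and scale its labels so that they are bounded by $1$. Split it at an edge as in (2.5), and estimate the two vectors by (3.1) from $v$ disjoint blocks of size $b=\lfloor n/v\rfloor$. By (A.1), their inner product is unbiased for $m_\tau$ and has variance at most $C(b^{-1}+p^{v-1}b^{-v})$. Chebyshev's inequality completes this case.

If $v=\infty$, consider $\|g^P\circ B^{\mathrm T}-g^Q\circ B'^{\mathrm T}\|_*$. Its value is unchanged when $t$ is restricted to a $2K$-dimensional subspace containing the ranges of $B$ and $B'$. By analyticity and compactness, it is bounded below by some $\delta>0$ that depends only on $P$ and $Q$. Decide in favor of $P$ when $\inf_B\|\widehat g-g^P\circ B^{\mathrm T}\|_*<\delta/2$, and apply (A.2). ∎

### A.4. Proof of Theorem 3.1

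The upper bound is Theorem 3.2 if $s<\infty$, and Theorem 3.3(i)–(ii) if $s=\infty$.

For the lower bound, let $U=U_{s-1}$, or $U=U_\infty$ if $s=\infty$. By the definition of $s$, $\dim U\le K_0$. Let $Q$ be the link in which $(\Pi_UZ,Y)$ has the same law as under $P$ and $\Pi_{U^\perp}Z$ is an independent standard normal vector in $U^\perp$. Every $Q_B$ belongs to $H_0$, and
$$
T_k^Q(\phi)[x_1,\ldots,x_k]=T_k^P(\phi)[\Pi_Ux_1,\ldots,\Pi_Ux_k].
$$
By induction in (2.4), $u_\tau(Q)=u_\tau(P)\in U$ whenever $|\tau|<s$.

Every tree $\tau$ has a vertex all of whose branches have at most $|\tau|/2$ vertices. If $|\tau|<2s$, root $\tau$ at such a vertex. All its branches then have fewer than $s$ vertices, so (2.4) gives $m_\tau(Q)=m_\tau(P)$. Thus $v(P,Q)\ge2s$.

If a test has level $\alpha$ on $H_0$ and power at least $1-\alpha'$ at every $P_B$, Theorem 3.4(i) now yields
$$
(1-\alpha-\alpha')^2\le d_{\mathrm{TV}}(\bar P^n,\bar Q^n)^2\le C\,n/p^{1-1/(2s)} .
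$$
This is the lower bound. ∎
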